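\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\phi_{_{FF}}}
\newcommand{\dac}{\mathrm{Diff}_+^{1+\alpha}([0,1])}

\title{A short proof of the sharp regularity\\ of the Farb--Franks action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Farb and Franks let the group of unipotent lower-triangular integer matrices of size $d+1$
act on the interval by $C^1$-diffeomorphisms. Castro, Jorquera and Navas proved that this
action can be conjugated into the class $C^{1+\alpha}$ if $\alpha<\frac{2}{d(d-1)}$, and
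that it cannot if $\alpha>\frac{2}{d(d-1)}$. We give short, self-contained proofs of both
statements. The obstruction comes from averaging one function over a sequence of boxes, and
it covers the critical exponent as well. The conjugacy is the distribution function of an
explicit density.
\end{abstract}

\tableofcontents

\section{Introduction}

How smoothly a nilpotent group can act on $[0,1]$ is decided between the classes $C^1$ and
$C^2$. In class $C^2$, only Abelian ones act faithfully, by a theorem of Plante and Thurston
\cite{PT}. In class $C^1$, Farb and Franks \cite{FF} found a faithful action $\FF$ of the
group $N_d$ of lower-triangular integer matrices of size $d+1$ with ones on the diagonal
(it is described in \S\ref{action}). For $0<\alpha\leq 1$, let $\dac$ be the group of
increasing $C^1$-diffeomorphisms of $[0,1]$ whose derivative is $\alpha$-H\"older. Castro,
Jorquera and Navas \cite{CJN} located the exponent at which $\FF$ ceases to be smoothable.
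The purpose of this note is to simplify the proof of their result, whose first half is the
following.

\begin{thmA}
Let $d\geq 3$ and $\alpha\geq\frac{2}{d(d-1)}$. No action of $N_d$ on $[0,1]$ by
$C^{1+\alpha}$-diffeomorphisms is topologically conjugate to $\FF$.
\end{thmA}

For a strict inequality this is \cite[Theorem A]{CJN}. The case of equality was conjectured
there and proved by Navas \cite{Na}. These proofs follow the method of \cite{DKN,KN}. One
finds a path in the orbit graph of an interval along which the $\alpha$-th powers of the
lengths have a small sum, and then bounds the derivatives of the iterates of a central
element. In \cite{CJN}, the path is assembled from decompositions of parallelepipeds into
nearly equal pieces. At the critical exponent, \cite{Na} shows that slowly growing
distortion is enough, with the help of a theorem of Borichev \cite{Bo}. Recently, Escayola
and Kleptsyn \cite{EK} computed the critical regularity of every finitely-generated,
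torsion-free nilpotent group. They obtain the path from a random process on the group, which
they modify to reach the critical exponent.

Here no path is selected and the central element is never iterated. We attach to each vertex
of the orbit graph the logarithm of a ratio of two lengths, and we average this function
over boxes whose proportions are those used in \cite{CJN}. One estimate says that the
averages grow at least linearly, and another that their increments tend to zero. Comparing
averages at consecutive scales is the classical route to Morrey-type inequalities, and moving
a set one generator at a time is familiar from Coulhon and Saloff-Coste \cite{CS}.

\medskip

The second half of the result is \cite[Theorem B]{CJN}.

\begin{thmB}
Let $d\geq 2$ and $0<\alpha<\frac{2}{d(d-1)}$. Some homeomorphism of $[0,1]$ conjugates
$\FF$ into $\dac$.
\end{thmB}

The proof in \cite{CJN}, like the later constructions of \cite{ER,EK}, uses the technique of
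Pixton \cite{Pix} and Tsuboi \cite{Ts}: one prescribes the lengths of countably many
intervals, glues model diffeomorphisms between them, and estimates the H\"older quotient
according to the positions of the two points. Parkhe \cite{Par} has a construction for
arbitrary nilpotent actions, but for $\FF$ it gives a smaller exponent.

We replace the lengths and the model maps by a single density on $\Z^{d-1}\times\R$. It is a
continuous analogue of the lengths chosen in \cite{FF,CJN}. Parametrizing intervals by lines
is in the spirit of Yoccoz's maps in \cite{FF}, and conjugating by means of a
quasi-invariant measure is in the spirit of the Lipschitz conjugacy of \cite{DKN}. What
removes the case analysis is the observation that the signed $(1/\alpha)$-th power of the
logarithm of the derivative is Lipschitz, which can be checked by differentiating once. The
same construction also gives the remaining result of \cite{CJN}.

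\begin{thmC}
Given $0<\alpha<1$ and $d\geq1$, some metabelian nilpotent group of degree exactly $d$
embeds into $\dac$.
\end{thmC}

Thus the statements are known and only the proofs are new; we do not recover the general
formula of \cite{EK}. None of the results cited above is used in what follows.

\section{No smoothing for $\alpha\geq\frac{2}{d(d-1)}$}

\subsection{The action $\FF$}\label{action}

The group $N_d$ acts on $\R^d\simeq\{1\}\times\R^d$. Each element adds to the coordinate
$x_i$ an integer combination of $1,x_1,\ldots,x_{i-1}$. Hence it preserves the sets $\Z^d$
and
\[
X:=\Z^{d-1}\times\R,
\]
as well as the lexicographic order $\prec$. Throughout, \emph{increasing} means strictly
increasing.

To define $\FF$ as in \cite[\S2.1]{CJN}, place intervals $I_z$, $z\in\Z^d$, of total length
$1$ inside $[0,1]$ in lexicographic order. Choose increasing homeomorphisms
$I_z\to I_{z'}$, one for each pair $(z,z')$, forming a family closed under composition. Then
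$f\in N_d$ acts on $I_z$ by the chosen map $I_z\to I_{f(z)}$, and this extends continuously
to $[0,1]$.

We will use another description. Call a \emph{model} any increasing map
$\theta:X\to\,]0,1[$ with dense image. An increasing bijection between dense subsets of
$]0,1[$ extends uniquely to a homeomorphism of $[0,1]$. Therefore, the maps
$\theta f\theta^{-1}$ extend to an action on $[0,1]$, and the actions given by two models
$\theta,\theta'$ are conjugate by the extension of $\theta'\theta^{-1}$.

The action $\FF$ is given by a model. Indeed, parametrize $I_0$ increasingly by $[0,1]$ and
carry this parametrization to each $I_z$ by the chosen map. For $v\in\Z^{d-1}$, $j\in\Z$ and
$0\leq t<1$, let $\theta(v,j+t)$ be the point of $I_{(v,j)}$ with parameter $t$. Then
$\theta$ is a model and $\FF(f)\circ\theta=\theta\circ f$ for all $f\in N_d$.

\subsection{Two estimates for a ratio of lengths}

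Let $d\geq3$ and $\kappa:=\frac{d(d-1)}{2}$. It suffices to prove Theorem A for
$\alpha=1/\kappa$; note that $\alpha<1$. Suppose that $N_d$ acts by
$C^{1+\alpha}$-diffeomorphisms and that this action is conjugate to $\FF$. After reflecting
$[0,1]$ if necessary, we get an increasing map $p:\Z^d\to[0,1]$ such that
\begin{equation}\label{equiv}
f(p(z))=p(f(z))\qquad\mbox{for all } f\in N_d,\ z\in\Z^d.
\end{equation}

Let $f_1\in N_d$ be the element adding $1$ to $x_1$. For $2\leq j\leq d-1$, let $f_j$ be the
one adding $x_{j-1}$ to $x_j$, and let $g$ be the one adding $1$ to $x_d$. The elements of
$S:=\{f_1^{\pm1},\ldots,f_{d-1}^{\pm1}\}$ leave the last coordinate unchanged, and we also
view them as bijections of $\Z^{d-1}$.

For $v\in\Z^{d-1}$, let $K_v$ be the smallest closed interval containing $p(\{v\}\times\Z)$,
and let $J_v:=[p(v,0),p(v,1)]\subset K_v$. Set
\[
\ell(v):=|K_v|,\qquad u(v):=\log\frac{|K_v|}{|J_v|}.
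\]
The intervals $K_v$ have disjoint interiors, so $\sum_v\ell(v)\leq1$. Fix a common
$\alpha$-H\"older constant $M$ for the functions $Dg$ and $\log Ds$, $s\in S$. The next two
estimates are of the standard Denjoy type.

\begin{lem}\label{ratio}
For all $v\in\Z^{d-1}$ and $s\in S$,
\[
\mathrm{(i)}\quad e^{-u(v)}\leq M\ell(v)^\alpha,\qquad\qquad
\mathrm{(ii)}\quad |u(s(v))-u(v)|\leq M\ell(v)^\alpha.
\]
\end{lem}

\begin{proof}
By (\ref{equiv}), the map $g$ fixes both endpoints of $K_v$. Hence $Dg=1$ at some point of
$K_v$, and $|Dg-1|\leq M\ell(v)^\alpha$ on all of $K_v$. Integrating from an endpoint, we see
that $g$ moves each point of $K_v$ by at most $M\ell(v)^{1+\alpha}$. Since it moves $p(v,0)$
by $|J_v|$, this proves (i).

By (\ref{equiv}) again, $s(K_v)=K_{s(v)}$ and $s(J_v)=J_{s(v)}$. The Mean Value Theorem gives
$x,y\in K_v$ with $u(s(v))-u(v)=\log Ds(x)-\log Ds(y)$, which proves (ii).
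\end{proof}

\subsection{Proof of Theorem A}

The only algebraic input is the usual distortion of commutators. We write
$e_1,\ldots,e_{d-1}$ for the canonical basis of $\Z^{d-1}$ and $T_b$ for the translation by
$b\in\Z^{d-1}$.

\begin{lem}\label{words}
For $1\leq j\leq d-1$ and $n\geq1$, the translation by $n^je_j$ is a composition of at most
$3^jn$ elements of $S$.
\end{lem}

\begin{proof}
For $j=1$, it equals $f_1^n$. For $j\geq2$, let $b:=n^{j-1}e_{j-1}$. The map $f_j$ is linear
and $f_j^n(b)=b+n^je_j$, so
\begin{equation}\label{comm}
T_{n^je_j}=T_b^{-1}\,f_j^{n}\,T_b\,f_j^{-n}.
\end{equation}
By induction, this takes at most $2\cdot3^{j-1}n+2n\leq3^jn$ elements of $S$.
\end{proof}

For a finite set $F\subset\Z^{d-1}$, let $\langle\,\cdot\,\rangle_F$ denote the average over
$F$. Consider the boxes and the averages
\[
Q_k:=\{v\in\Z^{d-1}:\ 0\leq v_j<2^{jk}\mbox{ for all }j\},\qquad
a_k:=\langle u\rangle_{Q_k}.
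\]
The box $Q_k$ has $2^{\kappa k}$ points, so $|Q_k|^{-\alpha}=2^{-k}$.

List the values of $\ell$, with multiplicity, as $\ell_1\geq\ell_2\geq\cdots$. As they are
summable, $\ell_n=o(1/n)$. Since $\alpha<1$, it follows that
$\frac1N\sum_{n\leq N}\ell_n^\alpha=o(N^{-\alpha})$. Hence there are positive numbers
$\varepsilon_k\to0$ such that
\begin{equation}\label{small}
M\langle\ell^\alpha\rangle_F\leq\varepsilon_k2^{-k}
\qquad\mbox{for every $F\subset\Z^{d-1}$ with }|F|=|Q_k|.
\end{equation}

\noindent{\bf I. The averages grow at least linearly.} By Jensen's inequality, Lemma
\ref{ratio}(i) and (\ref{small}),
\[
e^{-a_k}\leq\langle e^{-u}\rangle_{Q_k}\leq\varepsilon_k2^{-k}.
\]
Thus $a_k\geq k\log2$ for all large $k$.

\medskip

\noindent{\bf II. Their increments tend to zero.} If $|F|=|Q_k|$ and $s\in S$, then Lemma
\ref{ratio}(ii) and (\ref{small}) give
\begin{equation}\label{step}
\big|\langle u\rangle_{s(F)}-\langle u\rangle_F\big|\leq\varepsilon_k2^{-k}.
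\end{equation}
The box $Q_{k+1}$ is the disjoint union of the translates of $Q_k$ by the vectors
$\sum_jc_j2^{jk}e_j$, where the $c_j$ are integers with $0\leq c_j<2^j$. By Lemma
\ref{words} with $n=2^k$, each of these translations is a composition of at most
$\sum_{j<d}2^j3^j2^k\leq6^d2^k$ elements of $S$. We apply these elements to $Q_k$ one at a
time. The cardinality never changes, so (\ref{step}) holds at each step. Hence the average of
$u$ over each translate differs from $a_k$ by at most $6^d\varepsilon_k$. As $a_{k+1}$ is the
mean of these averages,
\[
|a_{k+1}-a_k|\leq6^d\varepsilon_k\longrightarrow0.
\]
Thus $a_k=o(k)$, which contradicts {\bf I} and proves Theorem A. \hfill$\square$

\begin{rem}
The extensions of Theorem A mentioned in \cite{CJN} follow in the same way.

\smallskip\noindent
(a) \emph{Semiconjugacies.} We only used an increasing map $p$ satisfying (\ref{equiv}). If a
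continuous nondecreasing surjection $\pi$ semiconjugates the smooth action onto $\FF$, take
$p(z):=\min\pi^{-1}(\theta(z))$, where $\theta$ is the model giving $\FF$.

\smallskip\noindent
(b) \emph{The interval $[0,1[$, with locally H\"older derivatives.} The intervals $K_v$ with
$v_1\leq0$ lie in a compact subset, so Lemma \ref{ratio} holds for these $v$ with a single
constant $M$. Replace $Q_k$ by $-Q_k$. Starting from $f_1^{-n}$ and using (\ref{comm}) with
$b=-n^{j-1}e_{j-1}$, we get words for the translations by $-n^je_j$ along which the first
coordinate never exceeds its initial value. All the sets $F$ in the proof then lie in
$\{v_1\leq0\}$.

\smallskip\noindent
(c) \emph{The case $d=2$, $\alpha=1$.} Lemma \ref{ratio} still holds. Since
$\sum_{v\in\Z}\ell(v)\leq1$, part (ii) says that $u$ is bounded and part (i) that it is not.
\end{rem}

\section{Explicit smoothings for $\alpha<\frac{2}{d(d-1)}$}

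It costs nothing to work with general weights. Let $d\geq2$, and give each variable $x_i$ a
positive integer weight $\omega_i$. In this section, \emph{degree} means weighted degree: the
monomial $x_1^{n_1}\cdots x_d^{n_d}$ has degree $\sum_in_i\omega_i$. Let $\Gamma$ be a group
of bijections of $X=\Z^{d-1}\times\R$, each of the form
\begin{equation}\label{triang}
f(x)_i=x_i+q_i(x_1,\ldots,x_{i-1}),\qquad
\mbox{with $q_i$ a polynomial of degree less than $\omega_i$.}
\end{equation}
Such a map preserves $\prec$ and sends each line $\{v\}\times\R$ onto another one by a
translation. As in \S\ref{action}, each model gives a faithful action of $\Gamma$ on $[0,1]$.

\begin{prop}\label{smooth}
Let $\Omega:=\omega_1+\cdots+\omega_{d-1}$ and $0<\alpha<1/\Omega$. There is a model for
which $\Gamma$ acts by elements of $\dac$.
\end{prop}

Theorem B is the case $\omega_i=i$. Indeed, the elements of $N_d$ then satisfy
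(\ref{triang}), we have $\Omega=\frac{d(d-1)}2$, and every model gives an action conjugate to
$\FF$. It remains to prove the proposition.

\subsection{The density}

Let $m$ be a positive common multiple of the integers $2\omega_i$, and set
\[
P:=1+\sum_{i=1}^dx_i^{m/\omega_i},\qquad R:=P^{1/m},\qquad
\rho:=c\,R^{-\omega_d-1/\alpha},
\]
with $c>0$ to be chosen. We have $R\geq1$ and $|x_i|\leq R^{\omega_i}$, so that
\begin{equation}\label{poly}
\mbox{every polynomial of degree at most $k$ is $O(R^k)$.}
\end{equation}

Let $\lambda$ be the measure on $X$ that restricts to Lebesgue measure on each line. For
$t\geq1$, the set $\{R\leq t\}$ has measure at most $3^dt^{\Omega+\omega_d}$. Hence the
integral of $\rho$ over $\{2^k\leq R<2^{k+1}\}$ is $O(2^{k(\Omega-1/\alpha)})$. Since
$1/\alpha>\Omega$, the function $\rho$ is integrable. We choose $c$ so that
$\int_X\rho\,d\lambda=1$, and define
\[
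\theta(x):=\int_{\{y\,\prec\,x\}}\rho\,d\lambda.
\]
This map is increasing, and it sends each line $\{v\}\times\R$ diffeomorphically onto an open
interval $U_v$, with derivative $\rho$. These intervals are disjoint and have total length
$1$. Thus their union $U$ has full measure in $[0,1]$, and $\theta$ is a model.

Fix $f\in\Gamma$; from now on, implied constants may depend on $f$. We write $\partial$ for
$\partial/\partial x_d$.

\begin{lem}\label{cocycle}
The function $h:=\log\dfrac{\rho\circ f}{\rho}$ satisfies $h=O(R^{-1})$ and
$\partial h=O(R^{-1-\omega_d})$ on $X$.
\end{lem}

\begin{proof}
By (\ref{triang}) and the binomial formula, the polynomial $E:=P\circ f-P$ has degree at most
$m-1$. Moreover, $P=R^m$ has degree $m$, and $\partial$ lowers degrees by at least
$\omega_d$. So (\ref{poly}) gives
\[
\frac EP=O(R^{-1}),\qquad
\partial\Big(\frac EP\Big)=\frac{\partial E}{P}-\frac{E\,\partial P}{P^2}
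=O(R^{-1-\omega_d}).
\]
In particular, $1+E/P=(P\circ f)/P$ is bounded above. The same fact for $f^{-1}$ shows that
it is bounded below by a positive constant. Since $h$ is a constant multiple of
$\log(1+E/P)$, both estimates follow.
\end{proof}

\subsection{Every element is a $C^{1+\alpha}$-diffeomorphism}

Let $\bar f$ be the homeomorphism of $[0,1]$ that extends $\theta f\theta^{-1}$. Define
$L:[0,1]\to\R$ by $L:=h\circ\theta^{-1}$ on $U$ and $L:=0$ elsewhere. As $f$ acts by
translations between lines, the chain rule gives $D\bar f=e^L$ on $U$. Since $U$ has full
measure and $\bar f(U)=U$, we obtain
\begin{equation}\label{integral}
\bar f(y)=\int_0^ye^{L(t)}\,dt\qquad\mbox{for all }y\in[0,1].
\end{equation}
So it suffices to show that $L$ is $\alpha$-H\"older. We will show that
\[
W:=\mathrm{sign}(L)\,|L|^{1/\alpha}
\]
is Lipschitz. This is enough, because $L=\mathrm{sign}(W)|W|^\alpha$ and
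$t\mapsto\mathrm{sign}(t)|t|^\alpha$ is $\alpha$-H\"older.

Since $1/\alpha>1$, the function $W$ is of class $C^1$ on $U$. By Lemma \ref{cocycle}, at the
point $\theta(x)$ we have
\[
|DW|=\frac1\alpha\,|h|^{1/\alpha-1}\,\frac{|\partial h|}{\rho}
=O\big(R^{1-1/\alpha}\cdot R^{-1-\omega_d}\cdot R^{\omega_d+1/\alpha}\big)=O(1).
\]
Hence $W$ is $C$-Lipschitz on each $U_v$, with $C$ independent of $v$. Moreover, $R$ tends to
infinity at both ends of each line, so $W$ tends to $0$ at both ends of each $U_v$. Therefore
\[
|W(y)|\leq C\,\mathrm{dist}\big(y,[0,1]\setminus U\big)\qquad\mbox{for all }y\in[0,1].
\]
If $y<y'$ do not lie in a common $U_v$, some $z\in[y,y']$ lies outside $U$, and then
\[
|W(y)-W(y')|\leq C(z-y)+C(y'-z)=C(y'-y).
\]
Thus $W$ is Lipschitz on $[0,1]$. By (\ref{integral}), the map $\bar f$ has the positive
$\alpha$-H\"older derivative $e^L$ on all of $[0,1]$. This proves Proposition \ref{smooth},
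and with it Theorem B. \hfill$\square$

\section{Metabelian subgroups of $\dac$}

To prove Theorem C, we use the same kind of groups as \cite{FF,CJN}. Given $d\geq1$, let
$\Gamma_d$ be the group of all maps of $\Z\times\R$ of the form
\[
(x_1,x_2)\mapsto\big(x_1+a,\ x_2+q(x_1)\big),\qquad a\in\Z,\quad q\in\Z[x_1],\quad\deg q<d.
\]
The maps with $a=0$ form an Abelian normal subgroup with quotient $\Z$, so $\Gamma_d$ is
metabelian. Taking the commutator with the shift by $a\neq0$ replaces $q$ by
$q(\cdot-a)-q$. This kills the constants and lowers the degree of any other polynomial by
exactly one. Hence $\Gamma_d$ is nilpotent of degree exactly $d$.

With the weights $\omega_1=1$ and $\omega_2=d$, the elements of $\Gamma_d$ satisfy
(\ref{triang}), and $\Omega=1$. Proposition \ref{smooth}, applied in two variables, embeds
$\Gamma_d$ into $\dac$ for each $0<\alpha<1$. \hfill$\square$

\begin{thebibliography}{99}
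\footnotesize

\bibitem{Bo} A.~Borichev. Distortion growth for iterations of diffeomorphisms of the
interval. \emph{Geom. Funct. Anal.} {\bf 14} (2004).

\bibitem{CJN} G.~Castro, E.~Jorquera \& A.~Navas. Sharp regularity for certain nilpotent
group actions on the interval. \emph{Math. Ann.} {\bf 359} (2014). arXiv:1108.5223.

\bibitem{CS} T.~Coulhon \& L.~Saloff-Coste. Isop\'erim\'etrie pour les groupes et les
vari\'et\'es. \emph{Rev. Mat. Iberoamericana} {\bf 9} (1993).

\bibitem{DKN} B.~Deroin, V.~Kleptsyn \& A.~Navas. Sur la dynamique unidimensionnelle en
r\'egularit\'e interm\'ediaire. \emph{Acta Math.} {\bf 199} (2007). arXiv:math/0506063.

\bibitem{EK} M.~Escayola \& V.~Kleptsyn. Critical regularity of nilpotent groups acting on
one-dimensional compact manifolds. Preprint (2026). arXiv:2603.28185.

\bibitem{ER} M.~Escayola \& C.~Rivas. On the critical regularity of nilpotent groups acting
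on the interval: the metabelian case. \emph{Ergodic Theory Dynam. Systems}, published online
(2024). arXiv:2305.00342.

\bibitem{FF} B.~Farb \& J.~Franks. Groups of homeomorphisms of one-manifolds III: nilpotent
subgroups. \emph{Ergodic Theory Dynam. Systems} {\bf 23} (2003). arXiv:math/0108091.

\bibitem{KN} V.~Kleptsyn \& A.~Navas. A Denjoy type theorem for commuting circle
diffeomorphisms with derivatives having different H\"older differentiability classes.
\emph{Moscow Math. J.} {\bf 8} (2008).

\bibitem{Na} A.~Navas. On centralizers of interval diffeomorphisms in critical (intermediate)
regularity. \emph{J. Anal. Math.} {\bf 121} (2013). arXiv:1309.1413.

\bibitem{Par} K.~Parkhe. Nilpotent dynamics in dimension one: structure and smoothness.
\emph{Ergodic Theory Dynam. Systems} {\bf 36} (2016). arXiv:1403.7781.

\bibitem{Pix} D.~Pixton. Nonsmoothable, unstable group actions. \emph{Trans. Amer. Math.
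Soc.} {\bf 229} (1977).

\bibitem{PT} J.~Plante \& W.~Thurston. Polynomial growth in holonomy groups of foliations.
\emph{Comment. Math. Helv.} {\bf 51} (1976).

\bibitem{Ts} T.~Tsuboi. Homological and dynamical study on certain groups of Lipschitz
homeomorphisms of the circle. \emph{J. Math. Soc. Japan} {\bf 47} (1995).

\end{thebibliography}

\end{document}
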